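\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}

\title{Real Analytic Scaling and Unique Continuation:\\ Bony's Theorem at a Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given finitely many real analytic vector fields satisfying H\"ormander's condition, and a real analytic differential operator whose principal part is elliptic in these vector fields, we ask how fast a nonzero solution can decay at a point. By a theorem of Bony, it cannot vanish on an open set. We show that its mass on a sub-Riemannian ball of radius $\delta$ is at least $\exp(-C\delta^{-A})$. For a sum of squares with arbitrary lower order terms, $A$ depends only on the number of vector fields and the step. Decay of this type does occur in the class we consider, so only the value of $A$ can be improved. The bound appears to be new even for harmonic functions on Carnot groups. As an application, we prove a spectral inequality for real analytic sub-Laplacians on balls of every radius. The proof runs Holmgren's argument once at each dyadic scale, in the real analytic scaling charts of Street.
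\end{abstract}

\section{Introduction}
Let $V_1,\ldots,V_r$ be real analytic vector fields on a connected manifold $M$, satisfying H\"ormander's condition, and let
\begin{equation}\label{Eqn::Intro::P}
P=V_1^2+\cdots+V_r^2+V_0+c,
\end{equation}
where the vector field $V_0$ and the function $c$ are real analytic and may be complex. Bony \cite{Bony} deduced from Holmgren's theorem that a solution of $Pu=0$ which vanishes on a nonempty open set vanishes everywhere. We take up three questions which his theorem leaves unanswered:
\begin{enumerate}[(i)]
\item\label{Item::Intro::Qual} Can the open set be shrunk to a point? That is, how fast must $u$ decay at one point in order to force $u\equiv 0$?
\item\label{Item::Intro::Quant} Is there a corresponding lower bound for $u$ on small balls, which is uniform in the solution, the center, and the radius?
\item\label{Item::Intro::Spec} When $M$ is compact, how small can a sum of eigenfunctions of a sub-Laplacian be on a small ball?
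\end{enumerate}
Our answer to \ref{Item::Intro::Qual} is that decay like $\exp(-\delta^{-a})$ at distance $\delta$ forces $u\equiv0$ once $a$ is large, while for small $a$ it does not. The threshold is bounded in terms of $r$ and the step alone. We do not find its exact value. The proof gives an estimate which answers \ref{Item::Intro::Quant}, and this leads to a bound for \ref{Item::Intro::Spec} whose dependence on the frequency is optimal. The results on solutions hold for operators of any order.

When $P$ is elliptic, solutions are real analytic and \ref{Item::Intro::Qual} is trivial. Otherwise solutions need not be analytic, even for a sum of squares \cite{BG}. Baouendi and Zachmanoglou \cite{BZ} proved uniqueness theorems from non-characteristic submanifolds of any dimension, but a point is non-characteristic only if $P$ is elliptic there. Unique continuation from a point has been studied mostly on Carnot groups, starting with Garofalo and Lanconelli \cite{GL}. Garofalo and Rotz \cite{GR} asked whether a harmonic function on a Carnot group can vanish to infinite order, and whether its Almgren frequency is locally bounded; see also \cite{Gar}. The lower bounds in \cite{GL,GR,Ban,AK} require either a special group or an extra hypothesis on the solution, usually a bound on its ``discrepancy.'' We know of no earlier bound of the form $\exp(-C\delta^{-A})$ which holds for every harmonic function on every Carnot group. We do not address here whether, for sub-Laplacians, vanishing to infinite order already suffices.

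The closest earlier work is that of Laurent and L\'eautaud \cite{LL1,LL2}. They made Bony's theorem quantitative for real analytic sub-Laplacians and their wave equations, and found the optimal tunneling estimate for eigenfunctions. Their observation set is a fixed open set, and the constants depend on it in an unspecified way. The questions above concern exactly this dependence.

\subsection{The role of scaling}\label{Section::Role}
To pass from a ball of radius $\delta$ to a ball of unit size, it is natural to double the radius about $\log(1/\delta)$ times. There are two obstacles.

The first is that each doubling must be a problem of unit size to which Holmgren's method applies with uniform constants. The scaling maps of Nagel, Stein, and Wainger \cite{NSW} turn a small sub-Riemannian ball into a Euclidean ball, but they come with estimates for only finitely many derivatives at a time. This cannot be enough, because Bony's theorem fails for smooth coefficients \cite{Bah}. Street \cite{Street} measured analyticity by iterating the vector fields themselves, following Nelson \cite{Nelson}. He showed that in exponential coordinates the rescaled vector fields are \emph{uniformly real analytic}, with bounds that depend only on their commutator relations. This is the idea on which the present paper rests. It provides the uniform unit scale problem, it makes the exponent $A$ universal, and its coordinate-free point of view lets us compare one chart with the next.

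The second obstacle is that Holmgren's method gives, in general, only logarithmic stability \cite{John}. Iterating such an estimate loses a power of $\log(1/\|u\|)$ at each step. We therefore propagate a different quantity, which we call the \emph{wavelength} of $u$ on a set. It is small when $u$ is very small, and also when $u$ oscillates rapidly. We show that it obeys a \emph{linear} inequality: doubling the radius multiplies it by at most a constant. After $\log(1/\delta)$ steps the loss is a power of $\delta$. The principle that low frequency information should be propagated instead of norms is due to Tataru and to Laurent and L\'eautaud; see \cite{LL1}. What we add is a form of this principle which is invariant under analytic changes of coordinates and can be iterated across scales.

\medskip
\noindent\textbf{Outline of the paper:} Section~\ref{Section::FuncSpace} defines the norms we use and the wavelength. Section~\ref{Section::Results} states the results, first qualitative and then quantitative. Section~\ref{Section::FuncSpaceRev} collects elementary properties of the wavelength. Section~\ref{Section::Scaling} records what we need from \cite{Street}. The main proofs are in Section~\ref{Section::Proofs}.

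\section{Function Spaces}\label{Section::FuncSpace}
\subsection{Function Spaces on Euclidean Space}
We write $B^n(\eta)=\{t\in\R^n:|t|<\eta\}$ and $\nabla=(\partial_1,\ldots,\partial_n)$. Let $\sO(\eta)$ be the space of functions on $B^n(\eta)$ which extend to bounded holomorphic functions on the polydisc $\{\max_i|t_i|<\eta\}$, normed by the supremum of the extension. The space $\sA^{n,\eta}$ of \cite{Street} is the Banach algebra of power series $\sum c_\beta t^\beta$ with norm $\sum|c_\beta|\eta^{|\beta|}$. By Cauchy's estimates,
\begin{equation}\label{Eqn::Compare}
\|f\|_{\sO(\eta)}\leq\|f\|_{\sA^{n,\eta}}\leq 2^n\|f\|_{\sO(2\eta)}.
\end{equation}
The norm of a vector field is the largest of the norms of its coefficients.

\subsection{Function Spaces on Manifolds}
Let $Z=(Z_1,\ldots,Z_p)$ be smooth vector fields on an open subset $U$ of a manifold. For a word $\alpha=(\alpha_1,\ldots,\alpha_l)$ in the letters $1,\ldots,p$, put $|\alpha|=l$ and $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_l}$. For an integer $k\geq1$ and $\phi\in C^\infty(U)$, set
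\[
|\phi|_{Z,k}:=\max_{0\leq|\alpha|\leq k}k^{-|\alpha|}\sup_U|Z^\alpha\phi|.
\]
This is a truncated form of Nelson's norm. For $H\geq1$, we call $b$ \emph{$(Z,H)$-analytic} on $U$ if $|Z^\alpha b|\leq H^{|\alpha|+1}|\alpha|!$ on $U$ for every $\alpha$. In this case $|b|_{Z,k}\leq H^{2k}$ for all $k$.

\begin{defn}\label{Defn::Wavelength}
Let $\mu$ be a smooth positive density on $U$ and let $u\in L^1(U,\mu)$. The \emph{wavelength} $w_{Z,\mu}(u;U)$ is the least $w\geq0$ such that
\[
\Big|\int u\phi\,d\mu\Big|\leq(kw)^k|\phi|_{Z,k},\qquad\text{for all }k\geq1\text{ and all }\phi\in C_c^\infty(U).
\]
When $U\subseteq\R^n$, $Z=\nabla$, and $\mu$ is Lebesgue measure, we write simply $|\phi|_k$ and $w(u;U)$.
\end{defn}

For example, if $U\subset\R^n$ is bounded, then integration by parts gives $w(e^{i\lambda t_1};U)\leq C/|\lambda|$. The wavelength increases with $U$, and it is zero only if $u=0$ almost everywhere on $U$. It is unchanged when $u$, $Z$, $\mu$, and $U$ are pulled back by a diffeomorphism. It is not homogeneous in $u$, and we always use it for functions with $|u|\leq1$.

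\section{Results}\label{Section::Results}
Let $M$ be a connected real analytic manifold of dimension $n$, with a positive real analytic density $\mu$. Let $V=(V_1,\ldots,V_r)$ be real vector fields on $M$ with real analytic coefficients. Let $X=(X_1,\ldots,X_q)$ list all the commutators $[V_{i_1},[V_{i_2},\ldots,[V_{i_{d-1}},V_{i_d}]\ldots]]$ of length $1\leq d\leq m$, with $X_j=V_j$ for $j\leq r$, and let $d_j$ be the length of $X_j$. We assume H\"ormander's condition of step $m$: the $X_j$ span every tangent space. In particular $n\leq q=r+\cdots+r^m$. We write $\rho$ for the sub-Riemannian distance defined by $V$, and $B(x,\delta)$ for its open balls.

Fix $\kappa\geq1$ and consider
\begin{equation}\label{Eqn::P}
P=\sum_{|\alpha|=\kappa}a_\alpha V^\alpha+Q,
\end{equation}
where the $a_\alpha$ are complex valued and real analytic, and $Q$ is any differential operator of order less than $\kappa$ with complex valued real analytic coefficients. For $\zeta\in\R^r$ write $\zeta^\alpha=\zeta_{\alpha_1}\cdots\zeta_{\alpha_\kappa}$.

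\medskip
\noindent\textbf{Ellipticity Assumption:} $\sum_{|\alpha|=\kappa}a_\alpha(x)\zeta^\alpha\neq0$ for all $x\in M$ and $0\neq\zeta\in\R^r$.
\medskip

This is a condition on the principal part only, and it does not make $P$ hypoelliptic. The equation $Pu=0$ is understood in the sense of distributions. Fix a compact set $\sK\subseteq M$, and choose $E\geq1$ so that
\begin{equation}\label{Eqn::E}
|a_\alpha(x)|\leq E,\qquad\Big|\sum_{|\alpha|=\kappa}a_\alpha(x)\zeta^\alpha\Big|\geq E^{-1}|\zeta|^\kappa,\qquad x\in\sK,\ \zeta\in\R^r.
\end{equation}

\begin{defn}
A constant is \emph{admissible} if it can be chosen to depend only on $r$, $m$, $\kappa$, and $E$.
\end{defn}

For the operators \eqref{Eqn::Intro::P} we have $\kappa=2$ and $E=1$, so admissible constants depend only on $r$ and $m$. The letter $A$ denotes one admissible constant, which is fixed in Section~\ref{Section::Proofs::Quant}.

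\subsection{Qualitative Results}
\begin{thm}[The Qualitative Theorem]\label{Thm::Qual}
Suppose $u\in L^\infty_{\mathrm{loc}}(M)$ satisfies $Pu=0$ and is not zero almost everywhere. Then there is a constant $C$, depending on $u$, such that
\[
\int_{B(x,\delta)}|u|\,d\mu\geq\exp(-C\delta^{-A}),\qquad x\in\sK,\ 0<\delta\leq1.
\]
\end{thm}

\begin{cor}\label{Cor::Qual}
Let $x\in\sK$, and let $u\in L^\infty_{\mathrm{loc}}(M)$ satisfy $Pu=0$. Each of the following conditions implies $u=0$ on $M$:
\begin{enumerate}[(i)]
\item\label{Item::Cor::Decay} $u(y)=O\big(\exp(-\rho(x,y)^{-a})\big)$ as $y\to x$, for some $a>A$.
\item\label{Item::Cor::Gevrey} $u$ vanishes to infinite order at $x$, and near $x$ it belongs to a Gevrey class of order $\sigma<1+1/A$.
\end{enumerate}
\end{cor}

The classical peak functions show that the form of the bound cannot be improved, even for the operators \eqref{Eqn::Intro::P}.

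\begin{example}\label{Ex::Peak}
Let $m$ be even, and on $\R^2$ take $V_1=\partial_x$ and $V_2=x^{m-1}\partial_t$. Set
\[
P=(V_1-iV_2)(V_1+iV_2)=V_1^2+V_2^2+i(m-1)x^{m-2}\partial_t.
\]
The function $\omega=x^m/m+it$ has nonnegative real part and is annihilated by $V_1+iV_2$. For $0<b<1$, the function $u=\exp(-\omega^{-b})$ is therefore a smooth solution of $Pu=0$, and $|u|\leq\exp(-\cos(\pi b/2)|\omega|^{-b})$. On $B(0,\delta)$ we have $|\omega|\leq2\delta^m$, so $|u|\leq\exp(-c\delta^{-bm})$ there. Thus vanishing to infinite order does not force $u\equiv0$. Letting $b\to1$ shows that $A\geq m$ for this operator, so the exponent must grow with the step.
\end{example}

\begin{rmk}
Theorem~\ref{Thm::Qual} applies to any sub-Laplacian on any Carnot group, with $A$ depending only on the rank and the step. It shows that the doubling exponent $\log\big(\int_{B(x,2\delta)}|u|\big/\int_{B(x,\delta)}|u|\big)$ of a harmonic function grows at most like $\delta^{-A}$ as $\delta\to0$.
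\end{rmk}

\subsection{Quantitative Results}
The constant in Theorem~\ref{Thm::Qual} depends on $u$ only through a bound for $u$ and its wavelength on a fixed set.

\begin{thm}[The Quantitative Theorem]\label{Thm::Quant}
Let $U\Subset M$ be open. There is a constant $C$ with the following property. If $Pu=0$ and $|u|\leq1$ on $M$, then
\begin{equation}\label{Eqn::Quant}
\int_{B(x,\delta)}|u|\,d\mu\geq\exp\Big(-\frac{C\delta^{-A}}{w_{X,\mu}(u;U)}\Big),\qquad x\in\sK,\ 0<\delta\leq1.
\end{equation}
\end{thm}

The right hand side is read as $0$ if the wavelength is $0$. Taking $k=1$ in Definition~\ref{Defn::Wavelength}, one may replace the wavelength in \eqref{Eqn::Quant} by the norm of $u$ in the dual of $C^1_c(U)$. The larger values of $k$ are what give the sharp dependence on the frequency in the next result.

\subsubsection{Sums of eigenfunctions}
Suppose $M$ is compact, and let $\sL=\sum_jV_j^*V_j$, with adjoints taken in $L^2(M,\mu)$. Let $\mathcal{E}_\lambda$ be the span of the eigenfunctions of $\sL$ with eigenvalue at most $\lambda^2$.

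\begin{thm}\label{Thm::Spec}
There are constants $A'$, depending only on $r$ and $m$, and $C$ such that for all $\lambda\geq1$, $f\in\mathcal{E}_\lambda$, $x\in M$, and $0<\delta\leq1$,
\[
\|f\|_{L^2(M)}\leq\exp\big(C\delta^{-A'}\lambda^m\big)\|f\|_{L^2(B(x,\delta))}.
\]
\end{thm}

For a single eigenfunction and a fixed ball, this is the tunneling estimate of \cite{LL2}, where Grushin type examples show that the power $\lambda^m$ is optimal in general. The new feature is the polynomial dependence on $\delta$. For sums of eigenfunctions of elliptic operators, see \cite{JL}.

\section{Function Spaces Revisited}\label{Section::FuncSpaceRev}
By the Leibniz rule, $Z^\alpha(\phi\psi)$ is a sum of $2^{|\alpha|}$ products. Hence
\begin{equation}\label{Eqn::Product}
|\phi\psi|_{Z,k}\leq2^k|\phi|_{Z,k}|\psi|_{Z,k}.
\end{equation}
Factors of the form $C^k$ are harmless in what follows, since they change the wavelength by a factor of at most $C$. The next lemma is a truncated version of an estimate of Nelson \cite{Nelson}; compare \cite[Proposition 4.7]{Street}.

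\begin{lemma}\label{Lemma::Frame}
Suppose $W_i=\sum_{j=1}^pb_i^jZ_j$ on $U$, where each $b_i^j$ is $(Z,H)$-analytic. Then $|\phi|_{W,k}\leq(8pH^2)^k|\phi|_{Z,k}$ for all $\phi$ and $k$. Moreover, every $(Z,H)$-analytic function is $(W,8epH^3)$-analytic.
\end{lemma}
\begin{proof}
Let $1\leq|\alpha|=l\leq k$. Then $W^\alpha\phi$ is a sum of $p^l$ expressions $b_1Z_{j_1}(b_2Z_{j_2}(\cdots b_lZ_{j_l}\phi))$. Expand one of these by the Leibniz rule. A word of length $i$ applied to a coefficient is bounded by $H^{i+1}i!$, which is the $i$th derivative at $0$ of $\beta(s)=H/(1-Hs)$. A word of length $i$ applied to $\phi$ is bounded by $|\phi|_{Z,k}$ times $k^i$, the $i$th derivative of $e^{ks}$ at $0$. Comparing term by term, the expression is at most $|\phi|_{Z,k}\,(\beta\partial_s)^le^{ks}\big|_{s=0}$.

On the disc $|s|\leq l/(2Hk)$ we have $|\beta|\leq2H$ and $|e^{ks}|\leq2^l$. Apply Cauchy's estimate $l$ times, reducing the radius by $1/(2Hk)$ each time. This gives $(\beta\partial_s)^le^{ks}|_{s=0}\leq(8H^2k)^l$, and the first claim follows. For the second, take $k=l$ and use $l^l\leq e^ll!$.
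\end{proof}

\begin{lemma}\label{Lemma::Chart}
Let $U\subseteq\R^n$ be open, let $h>0$, and let $Y=(Y_1,\ldots,Y_q)$ satisfy $Y_j=\sum_ly_j^l\partial_l$ and $\partial_l=\sum_jb_l^jY_j$. Suppose $y_j^l$, $b_l^j$, $h$, and $1/h$ are $(\nabla,H)$-analytic on $U$. Then there is $C=C(n,q,H)$ such that $C^{-k}|\phi|_k\leq|\phi|_{Y,k}\leq C^k|\phi|_k$, and
\[
C^{-1}w(u;U')\leq w_{Y,h\,dt}(u;U')\leq Cw(u;U')\qquad\text{for every open }U'\subseteq U.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{Lemma::Frame} with $Z=\nabla$ gives $|\phi|_{Y,k}\leq C^k|\phi|_k$. It also shows that the $b_l^j$ are $(Y,C)$-analytic. We may then apply it with $Z=Y$ to get the reverse inequality. By \eqref{Eqn::Product}, multiplying a test function by $h^{\pm1}$ changes $|\cdot|_k$ by a factor of at most $(2H^2)^k$. The statement about wavelengths follows.
\end{proof}

In particular, on relatively compact sets, an analytic change of coordinates changes $w$ by a bounded factor.

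\begin{lemma}\label{Lemma::Small}
We have $w_{Z,\mu}(u;U)\leq\max\{1,\|u\|_{L^1(U,\mu)}\}$. If $\|u\|_{L^1(U,\mu)}\leq e^{-N}$ with $N>0$, then $w_{Z,\mu}(u;U)\leq1/N$.
\end{lemma}
\begin{proof}
Use $|\int u\phi\,d\mu|\leq\|u\|_{L^1}|\phi|_{Z,k}$ and $e^{-N}\leq k!N^{-k}\leq(k/N)^k$.
\end{proof}

We also need the cutoff functions of Ehrenpreis \cite[Theorem 1.4.2]{Hor}. If $K$ is a compact subset of an open set $U\subseteq\R^n$, there are functions $0\leq\chi_k\leq1$, $k\geq1$, with
\begin{equation}\label{Eqn::Cutoff}
|\partial^\beta\chi_k|\leq(Ck)^{|\beta|},\qquad|\beta|\leq k.
\end{equation}
They equal $1$ on a fixed neighborhood of $K$ and are supported in a fixed compact subset of $U$. Note that $|\chi_k|_k\leq C^k$.

\begin{lemma}\label{Lemma::Union}
Let $U,U_1,\ldots,U_p$ be relatively compact open subsets of $M$ with $\overline U\subset\bigcup_iU_i$. Then $w_{X,\mu}(u;U)\leq C\max_iw_{X,\mu}(u;U_i)$, with $C$ independent of $u$. The same holds for $w$ on $\R^n$.
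\end{lemma}
\begin{proof}
After refining the cover, each $U_i$ is relatively compact in a coordinate patch. Choose compact sets $K_i\subset U_i$ which cover $\overline U$, and cutoffs $\chi_{i,k}$ for the pairs $K_i\subset U_i$. The functions $\psi_i=\chi_{i,k}\prod_{j<i}(1-\chi_{j,k})$ sum to $1$ on $U$. For $\phi\in C_c^\infty(U)$ we have $\psi_i\phi\in C_c^\infty(U_i)$, and $|\psi_i\phi|_{X,k}\leq C^k|\phi|_{X,k}$ by \eqref{Eqn::Product} and Lemma~\ref{Lemma::Chart}. Apply Definition~\ref{Defn::Wavelength} to each $\psi_i\phi$ and sum over $i$.
\end{proof}

\section{Sub-Riemannian Geometry and Scaling}\label{Section::Scaling}
For $0<\delta\leq1$ set $X_j^\delta=\delta^{d_j}X_j$. Let $\sB(x,\delta)$ be the open set of endpoints of paths $\varphi:[0,1]\to M$ with $\varphi(0)=x$ and $\varphi'=\sum_jc_jX_j^\delta(\varphi)$, where $\big\|\sum_j|c_j|^2\big\|_{L^\infty}<1$. By \cite[Theorem 4]{NSW}, there is $c_0\in(0,1]$ with
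\begin{equation}\label{Eqn::BallBox}
\sB(x,c_0\delta)\subseteq B(x,\delta),\qquad x\in\sK,\ 0<\delta\leq1.
\end{equation}
Set
\[
\Lambda(x,\delta)=\max_{j_1,\ldots,j_n}\mu(X_{j_1}^\delta,\ldots,X_{j_n}^\delta)(x).
\]
This increases with $\delta$, and $C^{-1}\delta^{nm}\leq\Lambda(x,\delta)\leq C$ for $x\in\sK$. Choose $j_1,\ldots,j_n$, depending on $x$ and $\delta$, which attain the maximum, and define
\[
\Phi_{x,\delta}(t)=\exp\big(t_1X_{j_1}^\delta+\cdots+t_nX_{j_n}^\delta\big)x.
\]
The following is the form in which we use the results of \cite{Street}.

\begin{prop}[Street]\label{Prop::Scaling}
There are $\eta\in(0,1/2]$ and $H_0\geq1$, depending only on $r$ and $m$, and $\delta_0\in(0,1]$, depending also on $V$, $\mu$, and $\sK$, such that the following holds. Let $x\in\sK$, $0<\delta\leq\delta_0$, and $\Phi=\Phi_{x,\delta}$.
\begin{enumerate}[(a)]
\item $\Phi$ is a real analytic diffeomorphism from $B^n(\eta)$ onto an open subset of $M$.
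\item\label{Item::Scaling::Y} The vector fields $Y_j=\Phi^*X_j^\delta$ satisfy $\|Y_j\|_{\sO(2\eta)}\leq H_0$, and $|\det(Y_{j_1},\ldots,Y_{j_n})|\geq H_0^{-1}$ on $B^n(\eta)$. Also $\partial_l=\sum_jb_l^jY_j$ with $\|b_l^j\|_{\sO(2\eta)}\leq H_0$.
\item\label{Item::Scaling::h} $\Phi^*\mu=\Lambda(x,\delta)h\,dt$, where $\|h\|_{\sO(2\eta)}\leq H_0$ and $h\geq H_0^{-1}$ on $B^n(\eta)$.
\end{enumerate}
\end{prop}
\begin{proof}
With constants allowed to depend on $V$ and $\sK$, this is contained in \cite[Theorem 5.1 and Section 5.1.1]{Street}. To see that $\eta$ and $H_0$ depend only on $r$ and $m$, we apply \cite[Theorems 3.10 and 3.14]{Street} directly to the list $X^\delta$, with the parameters $\xi,\zeta,\eta,\delta_0$ of that paper all equal to $1$. Those theorems give a radius $\eta_1\leq1$ on which $\Phi$ is a diffeomorphism, and bounds in $\sA^{n,\eta_1}$ for $Y_j$ and $h$. They also give $h\approx1$, and $(Y_{j_1},\ldots,Y_{j_n})^\top=(I+G)\nabla$ with $\|G\|_{\sA^{n,\eta_1}}\leq1/2$. The constants depend only on $q$ and on bounds for the divergences of the $X_j^\delta$ and for the coefficients in $[X_i^\delta,X_j^\delta]=\sum_lc_{i,j}^{l,\delta}X_l^\delta$. These are measured in the supremum norm on $\sB(x,\delta)$, and in $\sA^{n,1}$ after composition with $\Phi$.

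Cover $\sK$ by finitely many coordinate patches. There, each $X_j^\delta$ extends holomorphically to a fixed complex neighborhood and has size $O(\delta)$. For small $\delta$, it follows that $\Phi$ extends holomorphically to the polydisc of radius $2$, with values within $O(\delta)$ of $x$. So for any fixed real analytic function $b$ on a patch,
\begin{equation}\label{Eqn::Frozen}
\|b\circ\Phi_{x,\delta}-b(x)\|_{\sO(2)}=O(\delta),
\end{equation}
uniformly for $x$ in compact subsets of the patch. For $|t|\leq1$, the field $\sum_it_iX_{j_i}^\delta$ has Lipschitz constant $O(\delta)$, so near $x$ it has no nonconstant closed orbit of period at most $1$. This justifies our choice of parameters.

If $d_i+d_j\leq m$, the Jacobi identity lets us take the $c_{i,j}^{l,\delta}$ to be constants depending only on $r$ and $m$. If $d_i+d_j>m$, write $[X_i,X_j]=\sum_lc_{i,j}^lX_l$ locally with analytic coefficients. Then $c_{i,j}^{l,\delta}=\delta^{d_i+d_j-d_l}c_{i,j}^l$, and the exponent is at least $1$. By \eqref{Eqn::Frozen} and \eqref{Eqn::Compare}, these coefficients are $O(\delta)$ in the required norms, and so are the divergences. Hence, for small $\delta_0$, all the constants depend only on $r$ and $m$. Take $\eta=\eta_1/2$, invert $I+G$ in the algebra $\sA^{n,\eta_1}$, and use \eqref{Eqn::Compare}.
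\end{proof}

\begin{lemma}\label{Lemma::Balls}
There are admissible constants $\gamma\in(0,1]$ and $R_1\in(0,\eta/2)$ such that, for $x\in\sK$ and $0<\delta\leq\delta_0$,
\[
\Phi_{x,\delta}(B^n(R_1))\subseteq\sB(x,\gamma\delta/2)\subseteq\sB(x,\gamma\delta)\subseteq\Phi_{x,\delta}(B^n(\eta/2)).
\]
\end{lemma}
\begin{proof}
In the chart $\Phi_{x,\delta}$, a path in the definition of $\sB(x,\gamma\delta)$ has speed at most $\gamma\sqrt{nq}\,H_0$. It cannot leave $B^n(\eta/2)$ if $\gamma=\eta/(4qH_0)$. The path $s\mapsto\Phi_{x,\delta}(st)$ shows that $\Phi_{x,\delta}(t)\in\sB(x,\gamma\delta/2)$ when $|t|<(\gamma/2)^m$. Take $R_1=(\gamma/2)^m$.
\end{proof}

\section{Proofs}\label{Section::Proofs}
We first prove a linear inequality for the wavelength at the unit scale. We then transfer it to all scales to obtain Theorem~\ref{Thm::Quant}. The other results are deduced from that theorem.

\subsection{The Unit Scale}\label{Section::Proofs::Unit}
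Rescaling can make the lower order part $Q$ large, so we keep track of its size separately.

\begin{defn}
For $\eta>0$ and $H,T\geq1$, let $\sP(\eta,H,T)$ be the set of operators
\[
P=\sum_{|\alpha|=\kappa}a_\alpha W^\alpha+\sum_{|\beta|<\kappa}q_\beta\partial^\beta
\]
on $B^n(\eta)$, where $W_1,\ldots,W_r$ are real vector fields, such that:
\begin{itemize}
\item $\|W_j\|_{\sO(\eta)}\leq H$, $\|a_\alpha\|_{\sO(\eta)}\leq H$, and $\|q_\beta\|_{\sO(\eta)}\leq T$.
\item $\big|\sum_\alpha a_\alpha(y)\zeta^\alpha\big|\geq H^{-1}|\zeta|^\kappa$ for $y\in B^n(\eta)$ and $\zeta\in\R^r$.
\item At each point of $B^n(\eta)$, some $n$ commutators of the $W_j$, of length at most $m$, have determinant at least $H^{-1}$ in absolute value.
\end{itemize}
\end{defn}

\begin{prop}\label{Prop::Unit}
Let $0<R_1<R_2<\eta$. There is $C$, depending only on $n,r,m,\kappa,\eta,H,R_1,R_2$, with the following property. If $P\in\sP(\eta,H,T)$, and $Pu=0$ and $|u|\leq1$ on $B^n(\eta)$, then
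\[
\min\big\{w(u;B^n(R_2)),T^{-1}\big\}\leq Cw(u;B^n(R_1)).
\]
\end{prop}

We argue by contradiction. If the proposition fails, then for each $\nu\in\mathbb{N}$ there are $P_\nu\in\sP(\eta,H,T_\nu)$ and a solution $u_\nu$, with $|u_\nu|\leq1$, for which the inequality fails with $C=\nu$. Let $\epsilon_\nu>0$ be the left hand side divided by $\nu$. Then
\begin{equation}\label{Eqn::Contra}
w(u_\nu;B^n(R_1))\leq\epsilon_\nu,\qquad T_\nu\epsilon_\nu\to0,\qquad w(u_\nu;B^n(R_2))\geq\nu\epsilon_\nu.
\end{equation}
By Montel's theorem, we may assume that the vector fields and the leading coefficients of $P_\nu$ converge locally uniformly on the polydisc, to limits $W_j$ and $a_\alpha$. The limits satisfy the same ellipticity and bracket conditions.

Call $y\in B^n(\eta)$ \emph{good} if it has a neighborhood $U$ with $w(u_\nu;U)=O(\epsilon_\nu)$ as $\nu\to\infty$. Let $F$ be the set of points of $B^n(\eta)$ which are not good. It is relatively closed and does not meet $B^n(R_1)$. By Lemma~\ref{Lemma::Union}, every compact set of good points has a neighborhood $U$ with $w(u_\nu;U)=O(\epsilon_\nu)$. The set $F$ plays the role of the support in Holmgren's theorem.

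\subsubsection{Crossing a hypersurface}
\begin{lemma}\label{Lemma::Holmgren}
Suppose $y_0\in F$ lies on the boundary of an open Euclidean ball contained in $B^n(\eta)\setminus F$, and let $\xi_0$ be a normal to this ball at $y_0$. Then $\langle W_j(y_0),\xi_0\rangle=0$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
Suppose not. By ellipticity, the limit of the principal symbols of the $P_\nu$ is nonzero at $(y_0,\xi_0)$. We will show that $y_0$ is good. Throughout, $\nu$ is large, and constants do not depend on $\nu$, $k$, $l$, or $\xi$.

\emph{Step 1: Coordinates.} After a rigid motion, $y_0=0$, $\xi_0$ is parallel to the $y_1$ axis, and $F\subseteq\{y_1\geq-c|y'|^2\}$ near $0$, where $y=(y_1,y')$. Set $s=y_1+(c+1)|y'|^2$ and $z=y'$. This is a polynomial change of variables with polynomial inverse. By Lemma~\ref{Lemma::Chart}, it does not affect which points are good. From now on $y=(s,z)$, and
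\begin{equation}\label{Eqn::Paraboloid}
F\subseteq\{s\geq|z|^2\}\quad\text{near }0.
\end{equation}
Write the transpose of $P_\nu$ as $P_\nu^t=P_\nu'+P_\nu''$, where $P_\nu'$ consists of the terms of order $\kappa$. On a fixed complex polydisc about $0$, the coefficients of $P_\nu'$ and of $T_\nu^{-1}P_\nu''$ are holomorphic and uniformly bounded. The coefficient $c_\nu$ of $\partial_s^\kappa$ is uniformly bounded away from $0$ there.

\emph{Step 2: The adjoint equation.} We claim that there is $\tau_1>0$ such that, for each $\xi\in\R^n$, there is a holomorphic function $G(y,s')$ on the polydisc of radius $\tau_1$ in $\mathbb{C}^{n+1}$ with
\begin{equation}\label{Eqn::CK}
\begin{gathered}
P_\nu^tG(\cdot,s')=0,\qquad|G|\leq Ce^{C(T_\nu+|\xi|)},\\
\partial_s^jG\big|_{s=s'}=0\quad(j<\kappa-1),\qquad\partial_s^{\kappa-1}G\big|_{s=s'}=e^{iy\cdot\xi}/c_\nu(y).
\end{gathered}
\end{equation}
We use the linear Cauchy--Kovalevsky theorem \cite[Theorem 9.4.5]{Hor}. It gives a unique holomorphic solution, bounded by a constant times the supremum of the data. The constant and the domain of existence depend only on the order, the dimension, the initial polydisc, and bounds for the coefficients and for $1/c_\nu$.

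Introduce one more variable $\theta$. The operator $P_\nu'+T_\nu^{-1}P_\nu''\partial_\theta$, in the variables $(y,s',\theta)$, has order $\kappa$ and uniformly bounded coefficients, and $\{s=s'\}$ is uniformly non-characteristic for it. Solve the homogeneous equation for this operator, with the Cauchy data in \eqref{Eqn::CK} multiplied by $e^{T_\nu\theta}$, and call the solution $\widetilde G$. Then $\partial_\theta\widetilde G-T_\nu\widetilde G$ is a solution with zero data, so it vanishes. Hence $G=\widetilde G|_{\theta=0}$ satisfies \eqref{Eqn::CK}.

Fix $\tau\in(0,1)$ so small that $20\sqrt\tau\leq\tau_1$ and \eqref{Eqn::Paraboloid} holds in $D=\{|s|<2\tau,\ |z|<2\sqrt\tau\}$. Given $k\geq1$, let $\psi(s)$ satisfy \eqref{Eqn::Cutoff} with $k+\kappa$ in place of $k$, with $0\leq\psi\leq1$, $\psi=1$ for $s\leq\tau/2$, and $\psi=0$ for $s\geq\tau$. For $y\in D$ define
\[
v(y)=\int_\tau^s\psi(s')G(y,s')\,ds'=-\int_0^{3\tau}\psi(s+\varsigma)G(y,s+\varsigma)\,d\varsigma.
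\]
The first formula and \eqref{Eqn::CK} show that $P_\nu^tv=\psi(s)e^{iy\cdot\xi}$, and that $v=0$ for $s\geq\tau$. The second formula, Cauchy's estimates, and \eqref{Eqn::Product} show that $|v|_{k+\kappa}\leq C^ke^{C(T_\nu+|\xi|)}$ on $D$.

\emph{Step 3: Low frequencies.} The set $K=\{|z|^2\leq s\leq\tau\}$ is a compact subset of $D$. Let $\chi$ be a cutoff satisfying \eqref{Eqn::Cutoff} with $k+\kappa$ in place of $k$. It equals $1$ on a fixed open set $D_0\supset K$ and is supported in a fixed compact set $D_1\subset D$. The function $g=[P_\nu^t,\chi]v$ is supported in the fixed compact set
\[
S=(D_1\setminus D_0)\cap\{s\leq\tau\},
\]
and $|g|_k\leq C^ke^{C(T_\nu+|\xi|)}$. By \eqref{Eqn::Paraboloid}, $S$ does not meet $F$. So it has a neighborhood on which the wavelength of $u_\nu$ is $O(\epsilon_\nu)$.

Set $f=u_\nu\chi\psi$. Since $\int u_\nu P_\nu^t(\chi v)\,dy=0$, we obtain, for some $C_1\geq1$,
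\[
\Big|\int fe^{iy\cdot\xi}\,dy\Big|=\Big|\int u_\nu g\,dy\Big|\leq(C_1k\epsilon_\nu)^ke^{C_1(T_\nu+|\xi|)}.
\]
Now choose $k=\lfloor(e^3C_1\epsilon_\nu)^{-1}\rfloor$ and $R=k/C_1$. By \eqref{Eqn::Contra}, $C_1T_\nu\leq k$ for large $\nu$. Therefore
\begin{equation}\label{Eqn::Low}
|\hat f(\xi)|\leq e^{-k}\quad\text{for }|\xi|\leq R,\qquad\text{and}\qquad\|f\|_{L^2}\leq C.
\end{equation}

\emph{Step 4: Conclusion.} On the fixed neighborhood $U_0=D_0\cap\{s<\tau/2\}$ of $0$, we have $f=u_\nu$. Let $\phi\in C_c^\infty(U_0)$ and $l\geq1$. Write $\int u_\nu\phi=\int f\phi$ as an integral in $\xi$ by Parseval's formula, and split it at $|\xi|=R$. By \eqref{Eqn::Low},
\[
\Big|\int u_\nu\phi\Big|\leq CR^ne^{-k}\sup|\phi|+CR^{-l}\big\||\xi|^l\hat\phi\big\|_{L^2}\leq C\Big(e^{-k/2}+\big(\sqrt n\,l/R\big)^l\Big)|\phi|_l.
\]
Since $e^{-k/2}\leq(2l/k)^l$, the right hand side is at most $(Cl/k)^l|\phi|_l$. This holds for every $l\geq1$, so $w(u_\nu;U_0)\leq C/k=O(\epsilon_\nu)$. Thus $y_0$ is good, which is a contradiction.
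\end{proof}

\subsubsection{Filling a ball}
\begin{proof}[Proof of Proposition~\ref{Prop::Unit}]
We use the following result of Bony \cite[Th\'eor\`eme 2.1]{Bony}. Let $F$ be relatively closed in an open subset of $\R^n$. Suppose that a locally Lipschitz vector field is orthogonal, at points of $F$, to the normal of every ball which touches $F$ from outside. Then every integral curve of this vector field which meets $F$ is contained in $F$.

By Lemma~\ref{Lemma::Holmgren}, this applies to each $W_j$. By the Chow--Rashevskii theorem, any two points of $B^n(\eta)$ are joined within $B^n(\eta)$ by finitely many integral curves of the $W_j$. Since $0\notin F$, it follows that $F$ is empty. Then $w(u_\nu;B^n(R_2))=O(\epsilon_\nu)$, contradicting \eqref{Eqn::Contra}.
\end{proof}

\subsection{The Quantitative Theorem}\label{Section::Proofs::Quant}
We return to the setting of Section~\ref{Section::Results}. In this section, $u$ is any solution of $Pu=0$ with $|u|\leq1$ on $M$, and no constant depends on $u$. We begin with a statement at a fixed scale.

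\begin{lemma}\label{Lemma::Fixed}
If $U,U'\Subset M$ are open and $U'\neq\emptyset$, then $w_{X,\mu}(u;U)\leq Cw_{X,\mu}(u;U')$.
\end{lemma}
\begin{proof}
Let $\mathcal{G}$ be the set of points having a neighborhood $O$ such that $w_{X,\mu}(u;O)\leq C_Ow_{X,\mu}(u;U')$ for all $u$. It is open and contains $U'$. Let $y\in\overline{\mathcal{G}}$, and take analytic coordinates near $y$. There are $\eta'$, $H$, and $T$ such that $P\in\sP(\eta',H,T)$ whenever the origin is translated to a point within $\eta'/2$ of $y$. Choose this point in $\mathcal{G}$. Apply Proposition~\ref{Prop::Unit} with $R_2=\eta'/2$ and $R_1$ small. Here $T$ is fixed and the wavelength is bounded by Lemma~\ref{Lemma::Small}, so the minimum with $T^{-1}$ may be dropped. By Lemma~\ref{Lemma::Chart}, $y\in\mathcal{G}$. As $M$ is connected, $\mathcal{G}=M$, and Lemma~\ref{Lemma::Union} completes the proof.
\end{proof}

For $x\in\sK$ and $0<\delta\leq\delta_0$, define the wavelength at scale $\delta$, and a truncation of it, by
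\[
w_{x,\delta}:=w_{X^\delta,\,\mu/\Lambda(x,\delta)}\big(u;\sB(x,\gamma\delta)\big),\qquad\widetilde w_{x,\delta}:=\min\{w_{x,\delta},\delta^{m\kappa}\}.
\]
The next lemma is the main step.

\begin{lemma}\label{Lemma::Step}
After decreasing $\delta_0$, there is an admissible constant $C_*\geq2$ such that
\[
\widetilde w_{x,\delta}\leq C_*\widetilde w_{x,\delta/2},\qquad x\in\sK,\ 0<\delta\leq\delta_0.
\]
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{x,\delta}$, $\tilde u=u\circ\Phi$, and $W_j=Y_j$ for $j\leq r$. Then $\tilde u$ is annihilated by
\[
\delta^\kappa\Phi^*P=\sum_{|\alpha|=\kappa}(a_\alpha\circ\Phi)W^\alpha+\delta^\kappa\Phi^*Q.
\]
We claim that this operator lies in $\sP(\eta,H,\delta^{-m\kappa})$, with $H$ admissible, if $\delta_0$ is small. The bounds and the ellipticity for $a_\alpha\circ\Phi$ follow from \eqref{Eqn::E} and \eqref{Eqn::Frozen}. Each $Y_j$ is a commutator of the $W_i$ of length $d_j$, so the conditions on the $W_i$ follow from Proposition~\ref{Prop::Scaling}\ref{Item::Scaling::Y}. On each of finitely many patches we may write $Q=\sum_{|\alpha|<\kappa}b_\alpha X^\alpha$ with $b_\alpha$ analytic. Then
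\[
\delta^\kappa\Phi^*Q=\sum_{|\alpha|<\kappa}\delta^{\kappa-d(\alpha)}(b_\alpha\circ\Phi)Y^\alpha,\qquad d(\alpha)=\sum_id_{\alpha_i}\leq m(\kappa-1).
\]
Its coefficients have norm $O(\delta^{\kappa+m-m\kappa})$ in $\sO(\eta)$, which is at most $\delta^{-m\kappa}$ for small $\delta$. This proves the claim.

By Proposition~\ref{Prop::Scaling}\ref{Item::Scaling::Y}, \ref{Item::Scaling::h} and Cauchy's estimates, Lemma~\ref{Lemma::Chart} applies to $Y$ and $h$ on $B^n(\eta)$ with admissible constants. Write $\lesssim$ for inequality up to an admissible factor. Lemma~\ref{Lemma::Balls} and the invariance of the wavelength under $\Phi$ give
\[
w_{x,\delta}\lesssim w(\tilde u;B^n(\eta/2)),\qquad w(\tilde u;B^n(R_1))\lesssim w_{X^\delta,\,\mu/\Lambda(x,\delta)}\big(u;\sB(x,\gamma\delta/2)\big).
\]
The last quantity is at most $w_{x,\delta/2}$, because $|\phi|_{X^{\delta/2},k}\leq|\phi|_{X^\delta,k}$ and $\Lambda(x,\delta/2)\leq\Lambda(x,\delta)$. Proposition~\ref{Prop::Unit}, with $R_2=\eta/2$, now gives $\widetilde w_{x,\delta}\lesssim w_{x,\delta/2}$. Since also $\widetilde w_{x,\delta}\leq2^{m\kappa}(\delta/2)^{m\kappa}$, the lemma follows.
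\end{proof}

We set $A:=\log_2C_*$.

\begin{proof}[Proof of Theorem~\ref{Thm::Quant}]
Write $w_0=w_{X,\mu}(u;U)$. We may assume $w_0>0$, and $w_0\leq C$ by Lemma~\ref{Lemma::Small}.

Since the $X_j$ span and $\sK$ is compact, there are finitely many nonempty open sets $U_i\Subset M$ such that each $\sB(x,\gamma\delta_0)$, $x\in\sK$, contains one of them. For that $i$, Lemma~\ref{Lemma::Fixed} and the definitions give
\[
w_0\leq Cw_{X,\mu}(u;U_i)\leq Cw_{x,\delta_0}.
\]
As $w_0$ is bounded and $\delta_0$ is fixed, we get $w_0\leq C\widetilde w_{x,\delta_0}$, uniformly for $x\in\sK$.

Given $\delta\in(0,1]$, let $j\geq0$ be the least integer with $\delta':=2^{-j}\delta_0\leq c_0\delta$. Then $\delta'\geq\delta/C$, and $\sB(x,\gamma\delta')\subseteq B(x,\delta)$ by \eqref{Eqn::BallBox}. Applying Lemma~\ref{Lemma::Step} $j$ times,
\[
w_0\leq C\,2^{jA}\widetilde w_{x,\delta'}\leq C\delta^{-A}w_{x,\delta'}.
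\]
In particular $w_{x,\delta'}>0$, so we may define $N\in\R$ by
\[
e^{-N}=\Lambda(x,\delta')^{-1}\int_{\sB(x,\gamma\delta')}|u|\,d\mu.
\]
If $N>0$, Lemma~\ref{Lemma::Small} gives $w_{x,\delta'}\leq1/N$. So in all cases $N\leq C\delta^{-A}/w_0$, and
\[
\int_{B(x,\delta)}|u|\,d\mu\geq\Lambda(x,\delta')e^{-N}\geq C^{-1}\delta^{nm}\exp(-C\delta^{-A}/w_0).
\]
Because $w_0\leq C$, the factor $C^{-1}\delta^{nm}$ can be absorbed into the exponential.
\end{proof}

\subsection{Sums of Eigenfunctions}
We use two standard facts about $\sL$, both recalled in \cite[Section 1]{LL2}. The first is the sharp subelliptic estimate of Rothschild and Stein \cite{RS},
\begin{equation}\label{Eqn::Subelliptic}
\|g\|_{H^{1/m}}\leq C\Big(\sum_j\|V_jg\|_{L^2}+\|g\|_{L^2}\Big),
\end{equation}
together with its consequence $\|g\|_{L^\infty}\leq C\|(1+\sL)^Ng\|_{L^2}$ for large $N$. The second is finite speed of propagation \cite{Melrose}: $\cos(t\sqrt\sL)g$ is supported within $\rho$-distance $|t|$ of the support of $g$. As in \cite{JL}, we pass to a harmonic extension.

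\begin{proof}[Proof of Theorem~\ref{Thm::Spec}]
Assume $\|f\|_{L^2(M)}=1$, and set $\epsilon=\|f\|_{L^2(B(x,\delta))}\leq1$. On $M\times(-1,1)$ define
\[
u(y,s)=e^{-C_2\lambda}\big(\cosh(s\sqrt\sL)f\big)(y),
\]
where $C_2\geq1$ is a constant so large that $|u|\leq1$. Then $(\partial_s^2-\sL)u=0$. This operator has the form \eqref{Eqn::P} for the vector fields $V_1,\ldots,V_r,\partial_s$, with $\kappa=2$ and $E=1$. Let $A'$ be the corresponding exponent. Let $w_0$ be the wavelength of $u$ on $M\times(-1/2,1/2)$, for the commutators of these fields and the density $\mu\,ds$.

\emph{Step 1: $u$ is small near $(x,0)$.} Let $\Psi(t)$ be the restriction of $\cos(t\sqrt\sL)f$ to $B(x,\delta/2)$. It is an entire function of $t$ with values in $L^2$, and $\|\Psi(t)\|\leq e^\lambda$ for $|t|\leq1$. For real $|t|\leq\delta/4$, finite speed of propagation gives $\|\Psi(t)\|\leq\epsilon$. Apply the two constants theorem in the disc $|t|<\delta$, slit along $[-\delta/4,\delta/4]$. It gives an absolute constant $\theta>0$ with $\|\Psi(t)\|\leq\epsilon^\theta e^\lambda$ for $|t|\leq\delta/2$. Taking $t=is$, the integral of $|u|$ over $B(x,\delta/2)\times(-\delta/2,\delta/2)$ is at most $C\epsilon^\theta$. This set contains the sub-Riemannian ball of radius $\delta/2$ about $(x,0)$. So Theorem~\ref{Thm::Quant}, with $\sK=M\times\{0\}$, gives
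\begin{equation}\label{Eqn::SpecStep}
C\epsilon^\theta\geq\exp(-C\delta^{-A'}/w_0).
\end{equation}

\emph{Step 2: $w_0\geq c\lambda^{-m}$.} Let $k=\lceil\lambda\rceil$. Take a cutoff $\chi(s)$ as in \eqref{Eqn::Cutoff}, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Set
\[
g=e^{C_2\lambda}\int\chi(s)u(\cdot,s)\,ds.
\]
Then $g\in\mathcal{E}_\lambda$, and $\|g\|_{L^2}\geq1/2$ because $\cosh\geq1$.

Take a fixed finite family of coordinate patches, with cutoffs $\psi_i$ as in \eqref{Eqn::Cutoff}, such that the sets $\{\psi_i=1\}$ cover $M$. Write $\mu=h_i\,dy$ in the $i$th patch. Test $u$ against $\chi(s)\psi_i(y)e^{-iy\cdot\xi}/h_i(y)$. By \eqref{Eqn::Product} and Lemma~\ref{Lemma::Chart}, the $k$th norm of this function is at most $C^k(1+|\xi|/k)^k$. Since $e^{C_2\lambda}\leq C^k$, we obtain
\[
|\widehat{\psi_ig}(\xi)|\leq\big(Cw_0(k+|\xi|)\big)^k.
\]
On the other hand, $|V_j\psi_i|\leq Ck$ and $\|V_jg\|_{L^2}\leq\lambda\|g\|_{L^2}$. So \eqref{Eqn::Subelliptic} gives $\|\psi_ig\|_{H^{1/m}}\leq C\lambda\|g\|_{L^2}$. Splitting the Fourier transform at $|\xi|=R\geq k$ and summing over $i$,
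\[
\|g\|_{L^2}\leq CR^{n/2}(Cw_0R)^k+C\lambda R^{-1/m}\|g\|_{L^2}.
\]
Choose $R=C_3\lambda^m$, with $C_3$ so large that the last term is at most $\|g\|_{L^2}/2$. Then $R^{n/2}\leq C^k$, and we find $1\leq(Cw_0\lambda^m)^k$. This proves the claim.

Inserting this bound in \eqref{Eqn::SpecStep} gives $\epsilon\geq\exp(-C\delta^{-A'}\lambda^m)$.
\end{proof}

\subsection{Qualitative Results}
\begin{proof}[Proof of Theorem~\ref{Thm::Qual}]
Choose an open set $U\Subset M$ on which $u$ is not zero almost everywhere, and a connected open set $M'\Subset M$ containing $\sK\cup\overline U$. After dividing by a constant, $|u|\leq1$ on $M'$. Then $w_{X,\mu}(u;U)>0$. Apply Theorem~\ref{Thm::Quant} on $M'$, whose balls are contained in the corresponding balls of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor::Qual}]
Under \ref{Item::Cor::Decay}, we have $\int_{B(x,\delta)}|u|\,d\mu\leq C\exp(-\delta^{-a})$ for small $\delta$. Since $a>A$, Theorem~\ref{Thm::Qual} forces $u=0$.

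Under \ref{Item::Cor::Gevrey}, we may assume $\sigma>1$. In local coordinates, Taylor's formula gives $|u(y)|\leq C^{k+1}k!^{\sigma-1}|y-x|^k$ for every $k$. Optimizing in $k$ gives $|u(y)|\leq C\exp(-c|y-x|^{-1/(\sigma-1)})$. Since $|y-x|\leq C\rho(x,y)$ near $x$ and $1/(\sigma-1)>A$, condition \ref{Item::Cor::Decay} holds.
\end{proof}

\begin{center}
MSC 2020: 35B60 (Primary), 35H20, 35A10, and 53C17 (Secondary)
\end{center}

\end{document}
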